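\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\fnl}{f_{\rm NL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\result}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\linewidth}\textbf{#1.} #2\end{minipage}}\par\medskip}

\title{Optimal bounds on the EFT of inflation from relative entropy:\\ A study of stable scalar field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-negativity of relative entropy has been used to test the operator expansion of an effective field theory (EFT) of inflation and to obtain an approximate upper bound on the non-linear parameter $\fnl$. That bound assumes that the expansion can be truncated. We avoid the truncation at tree level by comparing the background with displaced configurations of the heavy fields. For two-derivative scalar theories with a stable background, we bound $\fnl$ in terms of the speed of sound, the lightest heavy mass $m$, the quartic coupling $\lambda$ and the field-space curvature. The bound holds to all orders in the operator expansion and for any number of fields, and it is attained for every value of these parameters. In a flat field space, a positive $\fnl$ requires $m<25\lambda^{1/4}H$. For renormalizable theories of one complex scalar and any number of singlets, we find the exact range of $\fnl$ throughout the region where it can be positive. We also prove that, in stable renormalizable theories, the operator expansion converges and every truncation of the relative entropy is positive below an explicit scale.
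\end{abstract}

\section{Introduction}
\label{sec:intro}

To draw conclusions from an EFT, one must know which values its Wilson coefficients can take and where its expansion can be trusted. Unitarity and causality address the first question through positivity bounds~\cite{Adams}, which have been extended to inflation~\cite{BGLP,GM}. Relative entropy provides another route~\cite{CU,CKU}, and it does not need a Lorentz-invariant background.

In Ref.~\cite{UT}, Ueda and Tatsumi applied this method to the inflaton Lagrangian
\begin{equation}
P(X)=X+\sum_{j\ge2}c_jX^j,\qquad X=-\tfrac12(\partial_\mu\phi)^2,
\label{eq:EFT}
\end{equation}
generated by heavy scalars at tree level. They observed that a truncation of the relative entropy can become negative, and they proposed its sign as a test of the EFT description. Imposing the test at third order, they obtained
\begin{equation}
\tilde c_3\gtrsim-3c_s^2,\qquad
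\fnl\lesssim-\frac{85}{324}\,(c_s^{-2}-1)\Big(1-\frac4{17}c_s^2\Big),
\label{eq:UT}
\end{equation}
where $c_s$ is the speed of sound and $\tilde c_3$ is the second cubic coupling of the EFT of inflation~\cite{Cheung}. Two questions remain. First, the test is a necessary condition and does not tell us when the expansion converges. Second, eq.~\eqref{eq:UT} keeps only the leading term of an expansion whose next term the test allows to be equally large. In fact, an EFT can pass the test at every order and still have $\fnl>0$ (Appendix~\ref{app:trunc}).

Other approaches do not settle these questions. In Refs.~\cite{Conzinu1,Conzinu2}, the relative entropy is resummed under an ansatz for the large-order coefficients, and the sign of their growth is constrained. Amplitude methods fix the sign of $c_j$ when it is the first non-negligible interaction~\cite{CRS}. The six-point bounds of Refs.~\cite{KT1,KT2} concern higher-derivative coefficients to which the cubic vertex of the heavy scalars does not contribute, whereas $c_3$ depends on this vertex. In Ref.~\cite{KNTZ}, perturbative unitarity relates $c_3$ to a cutoff in two-field models, and in Ref.~\cite{GMU}, the sign of the bispectrum is studied for given massive exchanges.

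This paper answers both questions for stable scalar theories at tree level. We expand the relative entropy in a displacement of the heavy fields instead of in their interaction with the inflaton. In a renormalizable theory this expansion stops at fourth order, and in other theories the quartic coupling bounds its remainder. Our main result is
\begin{equation}
\fnl\le\frac5{324}(1-c_s^2)\Big[\frac{4\sqrt{2\lambda s}\,F^2+8\cK F^4}{m^2}-21-19s\Big],\qquad s:=c_s^{-2}-1.
\label{eq:main}
\end{equation}
Here $F^4=-2M_{\rm Pl}^2\dot H$, $m$ is the lightest heavy mass, and $\lambda$ and $\cK$ are upper limits on the quartic coupling and the field-space curvature. Equality is attained for all values of the parameters, and the bound shows exactly when eq.~\eqref{eq:UT} is guaranteed. We also obtain an exact two-sided range in a class of renormalizable theories and a sufficient condition for the validity of the operator expansion.

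Two ingredients are known. The expression of the cubic EFT coupling through derivatives of the potential and the curvature was derived in various forms in Refs.~\cite{Achucarro,GPR,Pinol}. The observation that stability limits a cubic coupling is familiar from supersymmetric models~\cite{FJR} and from the Higgs self-coupling~\cite{FR,DMS}. To our knowledge, the resulting bounds on the EFT, their optimality and the convergence estimate are new.

Section~\ref{sec:pre} introduces the relative entropy and our assumptions. In Sec.~\ref{sec:EFT}, we treat two scalar fields, renormalizable theories with singlets and general theories, and then turn to the operator expansion. Section~\ref{sec:NG} gives the consequences for non-Gaussianity, and Sec.~\ref{sec:sum} is a summary. The appendices contain the exact consequence of the test of Ref.~\cite{UT} (Appendix~\ref{app:trunc}), the extremal renormalizable models (Appendix~\ref{app:models}) and the proof of convergence (Appendix~\ref{app:conv}).

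\section{Preliminaries}
\label{sec:pre}

\subsection{Relative entropy around a rotating background}

Consider any finite number of real scalars with
\begin{equation}
\mathcal L=-\tfrac12G_{AB}(\Phi)\,\partial_\mu\Phi^A\partial^\mu\Phi^B-V(\Phi),
\label{eq:UV}
\end{equation}
where $G$ is a complete Riemannian metric and $V$ is smooth. Both are invariant under the flow of a Killing vector $k$, and the inflaton $\theta$ is the parameter along this flow. As in Ref.~\cite{UT}, we work at tree level and neglect gravity and the soft breaking of the symmetry when integrating out the heavy fields.

If $\partial_\mu\theta$ and the other fields are constant, then $\mathcal L=-U_X$, where
\begin{equation}
U_X:=V-Xf,\qquad f:=|k|^2,\qquad X:=-\tfrac12(\partial_\mu\theta)^2.
\end{equation}
The background sits at a stationary point $\Phi_0$ of $U_X$, and the EFT is
\begin{equation}
P(X)=-U_X\big(\Phi_0(X)\big).
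\end{equation}
Terms containing derivatives of $X$ are omitted, as in eq.~\eqref{eq:EFT}. The parameters of the EFT of inflation are~\cite{Chen,Cheung}
\begin{equation}
F^4=2XP_X,\qquad s=\frac{2XP_{XX}}{P_X},\qquad \tau:=\frac{\tilde c_3}{c_s^2}=\frac{XP_{XXX}}{P_{XX}}.
\label{eq:par}
\end{equation}
They do not depend on the normalization of $\theta$, and we use them for $X>0$ and $P_{XX}>0$.

Let $\mathcal H$ be the Hamiltonian, $Q$ the Noether charge and $\mu=\sqrt{2X}$. In terms of the canonical momentum $\Pi$,
\begin{equation}
E:=\mathcal H-\mu Q=\int d^3x\,\Big[\tfrac12|\Pi-\mu k|^2+\tfrac12|\nabla\Phi|^2+U_X(\Phi)\Big].
\end{equation}
On a finite lattice of volume $\mathcal V$, take the classical distribution $\rho_{\rm T}=e^{-\beta E}/Z$, with $Z$ finite, and any smooth distribution $\rho_{\rm R}$ of compact support. Their relative entropy is
\begin{equation}
S(\rho_{\rm R}\|\rho_{\rm T})=\beta\langle E\rangle_{\rm R}+\ln Z+\langle\ln\rho_{\rm R}\rangle_{\rm R}\ge0.
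\end{equation}
If the background is the saddle point that dominates $Z$, then $\beta^{-1}\ln Z\to-\mathcal VU_X(\Phi_0)$ as $\beta\to\infty$. We take this limit and then concentrate $\rho_{\rm R}$ on a homogeneous configuration $\Phi$ with $\Pi=\mu k$. This gives
\begin{equation}
\cS(\Phi):=\lim\frac{S(\rho_{\rm R}\|\rho_{\rm T})}{\beta\mathcal V}=U_X(\Phi)-U_X(\Phi_0)\ge0.
\label{eq:S}
\end{equation}
Thus, at tree level, non-negativity expresses the stability of the background. A metastable background can violate it.

Choosing $\Phi$ to be the vacuum at $X=0$ gives $\cS=P(X)-P(0)-XP_X(0)$, which is the relative entropy density used in Ref.~\cite{UT}. We will make use of the other choices of $\Phi$.

\subsection{Stable theory with bounded couplings}

Let $\cM$ be the Hessian of $U_X$ at $\Phi_0$. We assume $k(\Phi_0)\neq0$ and write $k^\perp$ for the tangent vectors orthogonal to it. In place of a condition on the operator expansion, we impose the following conditions, with $m,\lambda>0$ and $\cK\ge0$.

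\result{Conditions}{
\begin{itemize}
\item[(a)] The relative entropy~\eqref{eq:S} is non-negative.
\item[(b)] The remaining fields are massive: $\cM(y,y)\ge m^2|y|^2$ for $y\in k^\perp$.
\item[(c)] Along every geodesic leaving $\Phi_0$ orthogonally to $k$, with arc length $\ell$, one has $d^4U_X/d\ell^4\le6\lambda$.
\item[(d)] At $\Phi_0$, the sectional curvature of every plane containing $k$ is at most $\cK$.
\end{itemize}}

We call a theory \emph{stable and renormalizable} if the field space is Euclidean, $k=T\Phi$ with an antisymmetric matrix $T$, and $V$ is a polynomial of degree at most four for which (a) and (b) hold. Its quartic part $V_4$ is then non-negative, and we choose $\lambda$ so that
\begin{equation}
V_4(\Phi)\le\frac\lambda4|\Phi|^4\quad\text{for all }\Phi.
\label{eq:V4}
\end{equation}
Conditions (c) and (d) follow, with $\cK=0$. No limit is imposed on the dimensionful cubic couplings. For two quanta along a unit vector $n$, the high-energy $s$-wave amplitude has magnitude $24V_4(n)/32\pi$. Tree-level unitarity requires this to be at most $1/2$, so that one may take $\lambda\le8\pi/3$~\cite{LQT}.

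It is convenient to define
\begin{equation}
\kappa:=\frac{\sqrt{2\lambda}\,F^2}{m^2},\qquad
\xi:=\frac{m^2}{P_X}\sqrt{\frac{P_{XX}}{8\lambda}}=\frac{\sqrt s}{2\kappa}.
\label{eq:kappa}
\end{equation}

\subsection{Wilson coefficients and the cubic vertex}

Choose coordinates on a slice through $\Phi_0$ that is tangent to $k^\perp$. Denote the $n$-th derivatives of $U_X$ and $f$ at $\Phi_0$ by $U_n$ and $f_n$. By (b) and the implicit function theorem, the stationary point on the slice depends smoothly on $X$. Let $\eta$ and $\eta'$ be its first and second derivatives. Differentiating the stationarity condition once and twice gives
\begin{equation}
\cM(\eta,\cdot)=f_1,\qquad \cM(\eta',\cdot)=2f_2(\eta,\cdot)-U_3(\eta,\eta,\cdot).
\label{eq:eta}
\end{equation}
Stationarity also gives $P_X=f$. Hence $P_{XX}=f_1(\eta)$ and $P_{XXX}=f_2(\eta,\eta)+f_1(\eta')$. Using $f_1(\eta')=\cM(\eta',\eta)$, we obtain
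\begin{equation}
P_X=f,\qquad P_{XX}=\cM(\eta,\eta),\qquad P_{XXX}=3f_2(\eta,\eta)-U_3(\eta,\eta,\eta).
\label{eq:id}
\end{equation}
These identities hold in any coordinates on the slice.

Now use normal coordinates, so that $U_n$ and $f_n$ are derivatives along geodesics. Let $e\in k^\perp$ be a unit vector, and put $\bar m^2=\cM(e,e)\ge m^2$ and
\begin{equation}
L:=\sqrt{2/\lambda}\;m.
\end{equation}
Conditions (a) and (c), together with Taylor's theorem, give
\begin{equation}
0\le\cS\big(\exp_{\Phi_0}(\pm Le)\big)\le\tfrac12\bar m^2L^2\pm\tfrac16U_3(e,e,e)L^3+\tfrac14\lambda L^4.
\end{equation}
It follows that
\begin{equation}
|U_3(e,e,e)|\le3\sqrt{\frac\lambda2}\Big(\frac{\bar m^2}{m}+m\Big)\le\frac{3\sqrt{2\lambda}}{m^2}\,\bar m^3.
\end{equation}
In terms of the norm $\|y\|:=\cM(y,y)^{1/2}$, this reads
\begin{equation}
|U_3(y,y,y)|\le\frac{3\sqrt{2\lambda}}{m^2}\,\|y\|^3\qquad(y\in k^\perp).
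\label{eq:cubic}
\end{equation}
An inequality of this form is known in optimization as self-concordance~\cite{NN}. Its derivation used (a) and (c) only within a distance $L$ of $\Phi_0$.

\section{Relative entropy bounds on the EFT of inflation}
\label{sec:EFT}

\subsection{Two scalar fields}
\label{sec:two}

We begin with an example that will turn out to be extremal. Fix the background value of $X$, take the metric $d\sigma^2+R(\sigma)^2d\theta^2$, and set
\begin{equation}
R=R_0\exp\!\big[a\sigma-\tfrac12(a^2+\cK)\sigma^2\big],\qquad
V=XR^2+\frac\lambda4\sigma^2(\sigma+L)^2,
\label{eq:two}
\end{equation}
with $R_0,a>0$. Then $U_X=\frac\lambda4\sigma^2(\sigma+L)^2$ is non-negative, and its fourth derivative is $6\lambda$. At $\sigma=0$, the squared mass is $m^2$ and the curvature is $-R''/R=\cK$. Conditions (a)--(d) therefore hold.

At this point, $f_1=2aR_0^2$, $f_2=2(a^2-\cK)R_0^2$ and $U_3=3\sqrt{2\lambda}\,m$. Equation~\eqref{eq:id} gives $P_X=R_0^2$, $P_{XX}=4a^2R_0^4/m^2$ and
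\begin{equation}
P_{XXX}=\frac32\frac{P_{XX}^2}{P_X}-\frac{6\cK P_XP_{XX}}{m^2}-\frac{3\sqrt{2\lambda}}{m^2}P_{XX}^{3/2}.
\label{eq:twoeq}
\end{equation}
Any positive values of $P_X$ and $P_{XX}$ can be obtained by choosing $R_0$ and $a$.

\subsection{Renormalizable theories with any number of singlets}
\label{sec:singlet}

Next, consider a stable renormalizable theory of a complex field $\phi_1+i\phi_2=re^{i\theta}$ and real singlets $\chi=(\chi_1,\dots,\chi_n)$. This is the field content of the three-scalar model of Ref.~\cite{UT}, extended to arbitrary $n$. With $u=r^2$, symmetry requires
\begin{equation}
V=\frac A4u^2+u\,p(\chi)+W(\chi),\qquad \deg p\le2,\quad\deg W\le4,\quad A\le\lambda.
\label{eq:singletV}
\end{equation}
Here $f=u$, so that $P_X=u_0=r_0^2$.

We first limit the response of the singlets. In the orthonormal coordinates $(r,\chi)$, write $\eta=(\eta_r,\eta_\chi)$ and let $e_r$ be the radial unit vector. Equations~\eqref{eq:eta}, \eqref{eq:id} and \eqref{eq:singletV} give
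\begin{equation}
\eta_r=\frac{P_{XX}}{2r_0},\qquad \cM(e_r,\eta)=2r_0,\qquad \cM(e_r,e_r)=2Au_0\le2\lambda u_0.
\end{equation}
Define
\begin{equation}
z:=\frac{m^2\eta_r^2}{P_{XX}}=\frac{m^2P_{XX}}{4u_0},\qquad \gamma:=\frac{m^2|\eta_\chi|^2}{P_{XX}}.
\end{equation}
Then $2\lambda u_0=m^2z/\xi^2$. By (b), the form $N:=\cM-m^2\mathbf 1$ is positive semidefinite on $k^\perp$, and
\begin{equation}
N(e_r,e_r)\le m^2\Big(\frac z{\xi^2}-1\Big),\qquad N(e_r,\eta)=2r_0(1-z),\qquad N(\eta,\eta)=P_{XX}(1-z-\gamma).
\label{eq:N}
\end{equation}
The diagonal entries imply $\xi^2\le z\le1-\gamma$, and the Cauchy--Schwarz inequality implies
\begin{equation}
(1-z)^2\le z\Big(\frac z{\xi^2}-1\Big)(1-z-\gamma).
\end{equation}
If $z=1$, then $\gamma=0$. If $z<1$, then $z>\xi^2$, and solving for $\gamma$ gives
\begin{equation}
0\le\gamma\le g(z):=\frac{(1-z)(z^2-\xi^2)}{z(z-\xi^2)}.
\label{eq:g}
\end{equation}
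In both cases $\xi\le z\le1$. In particular, $\xi\le1$, and the inequality $z\ge\xi$ is equivalent to
\begin{equation}
P_{XX}\ge2/\lambda.
\label{eq:Pmin}
\end{equation}
For $\xi<1$, we conclude that
\begin{equation}
\gamma\le\Gamma(\xi):=\max_{\xi\le z\le1}g(z).
\label{eq:Gamma}
\end{equation}
Since $g(z)\le1-z$, we have $0<\Gamma\le1-\xi$. The choice $z=\sqrt\xi$ shows that $\Gamma\to1$ as $\xi\to0$.

We now evaluate the relative entropy on a line that is straight in the coordinates $(u,\chi)$:
\begin{equation}
u=u_0+tP_{XX},\qquad \chi=\chi_0+t\eta_\chi,\qquad t\ge-P_X/P_{XX}.
\label{eq:line}
\end{equation}
The restriction on $t$ ensures $u\ge0$. In these coordinates $f_2=0$, and only $W$ contributes at order $t^4$. Equation~\eqref{eq:id} therefore gives, without any truncation,
\begin{equation}
0\le\cS=\frac{t^2}2P_{XX}-\frac{t^3}6P_{XXX}+t^4V_4(0,\eta_\chi).
\label{eq:poly}
\end{equation}
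By eqs.~\eqref{eq:V4} and \eqref{eq:Gamma}, $V_4(0,\eta_\chi)\le\lambda\Gamma^2P_{XX}^2/4m^4$. Setting $t=\pm t_*$, we find
\begin{equation}
\pm P_{XXX}\le\frac{6P_{XX}}{t_*}=\frac{3\sqrt{2\lambda}\,\Gamma}{m^2}P_{XX}^{3/2},\qquad
t_*:=\frac{m^2}\Gamma\sqrt{\frac2{\lambda P_{XX}}}=\frac{4\xi}\Gamma\frac{P_X}{P_{XX}}.
\label{eq:pm}
\end{equation}
The upper sign is always allowed, and the lower sign is allowed when $4\xi\le\Gamma$. The latter holds for $\xi\le1/7$, because then
\begin{equation}
\Gamma\ge g(1/3)=\frac{2(1-9\xi^2)}{3(1-3\xi^2)}\ge\frac{40}{69}>\frac47.
\end{equation}
Appendix~\ref{app:models} constructs models that take every value between the two limits in eq.~\eqref{eq:pm}. Multiplying by $X/P_{XX}$ and using $X^2P_{XX}=sF^4/4$, we arrive at the following statement.

\result{Result 1}{Fix $F$, $s$, $m$ and $\lambda$ with $\xi\le1/7$. The values of $\tau$ realized by stable renormalizable theories of one complex scalar and any number of singlets form exactly the interval
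\begin{equation}
-\tfrac32\kappa\sqrt s\;\Gamma(\xi)\le\tau\le\tfrac32\kappa\sqrt s\;\Gamma(\xi).
\label{eq:R1}
\end{equation}
One singlet suffices to realize every value. The upper limit is also valid and attained for $1/7<\xi<1$.}

\subsection{General scalar theories}
\label{sec:general}

We return to the general theory~\eqref{eq:UV} and use normal coordinates. A Killing vector satisfies the Jacobi equation along every geodesic. Since $\eta$ is orthogonal to $k$, this gives
\begin{equation}
f_1(\eta)=2\langle k,\nabla_\eta k\rangle,\qquad
f_2(\eta,\eta)=2|\nabla_\eta k|^2-2K(k,\eta)\,f\,|\eta|^2,
\end{equation}
where $K(k,\eta)$ is the sectional curvature. Because $f_1(\eta)=P_{XX}$, the Cauchy--Schwarz inequality gives $|\nabla_\eta k|^2\ge P_{XX}^2/4P_X$. Condition (b) gives $|\eta|^2\le P_{XX}/m^2$. With (d), we obtain
\begin{equation}
3f_2(\eta,\eta)\ge\frac32\frac{P_{XX}^2}{P_X}-\frac{6\cK P_XP_{XX}}{m^2}.
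\end{equation}
The other term of $P_{XXX}$ in eq.~\eqref{eq:id} is bounded by eq.~\eqref{eq:cubic} with $\|\eta\|^2=P_{XX}$. Together, the two estimates reproduce the right-hand side of eq.~\eqref{eq:twoeq}.

\result{Result 2}{Every theory~\eqref{eq:UV} that satisfies (a)--(d) obeys
\begin{equation}
P_{XXX}\ge\frac32\frac{P_{XX}^2}{P_X}-\frac{6\cK P_XP_{XX}}{m^2}-\frac{3\sqrt{2\lambda}}{m^2}P_{XX}^{3/2}.
\label{eq:R2P}
\end{equation}
In terms of the parameters of the EFT of inflation,
\begin{equation}
\tau\ge\frac34s-\frac32\kappa\sqrt s-\frac{3\cK F^4}{m^2}.
\label{eq:R2}
\end{equation}
For every choice of $F$, $s$, $m$, $\lambda$ and $\cK$, the model~\eqref{eq:two} attains equality.}

Conditions (a) and (c) are needed here only within a distance $L$ of the background, so a deeper minimum farther away does not affect the bound. Result 2 also does not require that $P$ have an expansion about $X=0$.

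For $\cK=0$, eq.~\eqref{eq:R2} reads $\tau\ge-\frac32\kappa\sqrt s\,(1-\xi)$. The renormalizable Mexican hat potential has $\xi=1$ and $\tau=0$, and thus saturates it. By Result 1, renormalizable theories also approach it, in ratio, as $\xi\to0$.

At $X=0$, with the normalization of eq.~\eqref{eq:EFT}, eq.~\eqref{eq:R2P} becomes an optimal bound on the leading six-point coefficient:
\begin{equation}
c_3\ge c_2^2-\frac2{m^2}\Big(\cK c_2+\sqrt\lambda\,c_2^{3/2}\Big).
\end{equation}

\subsection{Validity of the operator expansion}

The estimate~\eqref{eq:cubic} holds in every heavy direction, so it also controls the higher Wilson coefficients. Consider a theory that is stable and renormalizable at $X=0$, with arbitrary charges. Normalize $T$ by $|T\Phi_0|=1$, so that $P$ takes the form~\eqref{eq:EFT} up to a constant. Let $\|T\|$ be the Euclidean operator norm, and define
\begin{equation}
\omega:=\max\Big\{\sqrt{\lambda c_2},\ \|T\|^2\Big\},\qquad X_*:=\frac{m^2}{17\,\omega}.
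\label{eq:Xstar}
\end{equation}
For the theories of Sec.~\ref{sec:singlet}, $\|T\|^2=1/u_0$ and eq.~\eqref{eq:Pmin} gives $c_2\ge1/(\lambda u_0^2)$, so that $\omega=\sqrt{\lambda c_2}$. In Appendix~\ref{app:conv}, we prove
\begin{equation}
\sum_{j\ge3}|c_j|X_*^{j-2}<c_2.
\label{eq:sum}
\end{equation}
For $|X|\le X_*$ and $n\ge2$, the tail $\sum_{j>n}|c_jX^j|$ is at most $c_2X^2(|X|/X_*)^{n-1}$ by eq.~\eqref{eq:sum}. The same equation shows that $c_2X^2$ exceeds the sum of the absolute values of all later terms when $X\neq0$.

\result{Result 3}{In a theory that is stable and renormalizable at $X=0$, the expansion~\eqref{eq:EFT} converges absolutely for $|X|\le X_*$. For $0<|X|\le X_*$ and every $n\ge2$,
\begin{equation}
\sum_{j=2}^nc_jX^j>0,\qquad
\Big|P(X)-X-\sum_{j=2}^nc_jX^j\Big|\le c_2X^2\Big(\frac{|X|}{X_*}\Big)^{n-1}.
\end{equation}
The number $17$ in eq.~\eqref{eq:Xstar} cannot be replaced by any number below $6\sqrt3\simeq10.4$.}

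Here $P$ refers to the branch of solutions continued from the vacuum, and the last statement is also proved in Appendix~\ref{app:conv}. The two properties that Ref.~\cite{UT} requires of the operator expansion, namely that it can be truncated at any order and that every truncation is non-negative, thus follow from vacuum stability in an explicit range of $X$.

\section{Non-Gaussianity and the mass of the heavy fields}
\label{sec:NG}

We use the same expressions for the power spectrum and the equilateral non-linear parameter as Ref.~\cite{UT} (see also Ref.~\cite{Chen}):
\begin{align}
P_\zeta&=\frac{H^4}{4\pi^2c_sF^4},\\
\fnl&=-s\Big[\frac{85}{324}+\frac{10}{243}\Big(\tilde c_3+\frac32c_s^2\Big)\Big]
=-\frac5{972}(1-c_s^2)\,(63+51s+8\tau).
\label{eq:fnl}
\end{align}
They hold at leading order in slow roll and in the derivative expansion, which requires in particular $H\ll c_sm$. The statements in this section share this accuracy, while Results 1--3 are exact at tree level.

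Substituting eq.~\eqref{eq:R2} into eq.~\eqref{eq:fnl} gives the optimal bound~\eqref{eq:main}. In the rest of this section we set $\cK=0$, which covers flat and negatively curved field spaces. Then
\begin{equation}
\fnl\le\frac5{324}(1-c_s^2)\big(4\kappa\sqrt s-21-19s\big).
\label{eq:flat}
\end{equation}

We first compare this with eq.~\eqref{eq:UT}, which states $\tau\gtrsim-3$. Completing the square in eq.~\eqref{eq:R2} gives
\begin{equation}
\tau\ge\tfrac34\big(\sqrt s-\kappa\big)^2-\tfrac34\kappa^2.
\end{equation}
Hence eq.~\eqref{eq:UT} is guaranteed for all $c_s$ if and only if $\kappa\le2$. For $\kappa<2$, our bound is strictly stronger at every $c_s<1$. For $\kappa>2$, the model~\eqref{eq:two} with $s=\kappa^2$ violates eq.~\eqref{eq:UT}. The sign of $\fnl$ is more robust. Since $21+19s\ge2\sqrt{399s}$, one has $\fnl\le0$ whenever $\kappa\le\sqrt{399}/2\simeq10$, and this threshold is also optimal.

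Conversely, $\fnl>0$ requires $4\kappa\sqrt s>21+19s$. Eliminating $F$ in favor of $P_\zeta$, we obtain
\begin{equation}
\frac{m^2}{H^2}<\frac{\sqrt{2\lambda}}{2\pi\sqrt{P_\zeta}}\;\frac{4\sqrt s\,(1+s)^{1/4}}{21+19s}.
\end{equation}
The last factor is largest at the positive root $s\simeq2.28$ of $19s^2-25s-42=0$, where it is below $0.127$. With $P_\zeta=2.1\times10^{-9}$~\cite{Planck}, the first factor is $4912\sqrt\lambda$. Therefore,
\begin{equation}
\fnl>0\quad\Longrightarrow\quad m<25\,\lambda^{1/4}H.
\label{eq:mass}
\end{equation}
In a stable renormalizable theory that respects tree-level unitarity, this gives $m<43H$, whatever the number of fields and their charges. Strong-coupling arguments are known to point to new physics near the Hubble scale when the non-Gaussianity is large~\cite{BG}. Equation~\eqref{eq:mass} follows from the sign alone, and unlike the bounds of Ref.~\cite{KNTZ}, it involves no cutoff.

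Finally, consider the renormalizable theories of Sec.~\ref{sec:singlet}. By eq.~\eqref{eq:flat}, a positive $\fnl$ requires $\xi<2/19$, which lies inside the range covered by Result 1. For $\xi\le1/7$, the attainable values are exactly
\begin{equation}
\Big|\fnl+\frac5{324}(1-c_s^2)(21+17s)\Big|\le\frac5{81}(1-c_s^2)\,\kappa\sqrt s\;\Gamma(\xi).
\end{equation}
A positive value is therefore possible in this class if and only if
\begin{equation}
\frac{\Gamma(\xi)}\xi>\frac{17}2+\frac{21}{2s}.
\end{equation}
For example, $s=4$ and $\kappa=50$ give $\xi=1/50$ and $\Gamma\ge g(1/10)=72/83$. A stable model with one singlet then reaches $\fnl\simeq3.2$ with $m\simeq12\lambda^{1/4}H$. Stability and renormalizability alone thus do not fix the sign of $\fnl$, and a condition on the mass is indispensable.

\section{Summary and outlook}
\label{sec:sum}

We have studied the relative entropy between an inflationary background and displaced configurations of the heavy fields. Its non-negativity can be used without truncating the operator expansion. This gives the optimal bound~\eqref{eq:main}, the exact range~\eqref{eq:R1} for renormalizable theories with singlets, and the convergence scale~\eqref{eq:Xstar}. In a flat field space, a positive $\fnl$ requires a scalar lighter than $25\lambda^{1/4}H$ or an unstable or metastable background.

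Several extensions remain open. First, our analysis includes only scalars at tree level, and heavy vectors and loops would add terms to eq.~\eqref{eq:id}. Second, a long-lived metastable background may violate condition (a), and a bound for it would have to involve the decay rate. Third, we have not determined the exact lower endpoint for renormalizable theories with $\xi>1/7$ or with several charged fields, although Result 2 applies to both. Fourth, the best constant in eq.~\eqref{eq:Xstar} is known only to lie between $6\sqrt3$ and $17$.

\appendix

\section{Exact consequence of the truncated inequalities}
\label{app:trunc}

Suppose that eq.~\eqref{eq:EFT} converges for $|X|<X_1$, that $c_2>0$, and that the test of Ref.~\cite{UT} holds at $X_1$:
\begin{equation}
S_n:=\sum_{j=2}^nc_jX_1^j\ge0\qquad\text{for all }n\ge2.
\end{equation}
With $t=X/X_1$, summation by parts gives $P-X=\sum_{n\ge2}S_n(t^n-t^{n+1})$. Hence
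\begin{equation}
X_1^2P_{XX}=\sum_{n\ge2}S_n\varphi_n(t),\qquad \varphi_n=n(n-1)\,t^{n-2}(1-\alpha_nt),\qquad \alpha_n=\frac{n+1}{n-1}\le3.
\end{equation}
For $0<t<1/3$, each $\varphi_n$ is positive and satisfies
\begin{equation}
\frac{t\varphi_n'}{\varphi_n}=n-2-\frac{\alpha_nt}{1-\alpha_nt}\ge-\frac{3t}{1-3t}.
\end{equation}
Since $\tau$ is a weighted average of these ratios, $\tau\ge-3t/(1-3t)$.

Equality holds for $P=X+c_2X^2(1-X/X_1)$, which passes the test at every order for all $0\le X\le X_1$. As $t\to1/3$ from below, this example has $s\to0^+$ and $\tau\to-\infty$, so that $\fnl>0$ by eq.~\eqref{eq:fnl}. Equation~\eqref{eq:UT} corresponds to keeping the leading term $-3t$ of the exact bound and evaluating it at $t=1$.

\section{Models that attain eq.~\eqref{eq:R1}}
\label{app:models}

Fix $F$, $s$, $m$ and $\lambda$ with $\xi<1$. Let $z\in(\xi,1)$ maximize $g$, and define
\begin{gather}
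w=\frac\xi z,\qquad u_0=\frac{m^2z}{2\lambda\xi^2},\qquad X=\frac{F^4}{2u_0},\\
M^2=\frac{m^2(1-w^2)}\Gamma,\qquad h=\sqrt{\frac{\lambda(1-w^2)}2},\qquad b=\frac{2Mh}{\lambda w}.
\end{gather}
For one singlet and $-1\le\nu\le1$, take $V=U_X+Xu$ with
\begin{equation}
U_X=\frac\lambda4\big(u-u_0-b\chi-\nu w\chi^2\big)^2+\frac12\big(M\chi-\nu h\chi^2\big)^2+\frac\lambda4(1-\nu^2)\chi^4.
\end{equation}
This is non-negative and vanishes at $(u,\chi)=(u_0,0)$, so (a) holds. For $|\nu|<1$, the minimum is unique up to the symmetry. The quartic part is
\begin{equation}
V_4=\frac\lambda4\big(u^2-2\nu w\,u\chi^2+\chi^4\big),
\end{equation}
which satisfies eq.~\eqref{eq:V4} because $|\nu w|<1$.

The quadratic part of $U_X$ is $\frac\lambda4(u-u_0-b\chi)^2+\frac12M^2\chi^2$. Equation~\eqref{eq:eta} then gives
\begin{equation}
\eta_\chi=\frac b{M^2},\qquad P_{XX}=\frac2\lambda+\frac{b^2}{M^2}=\frac2{\lambda w^2}.
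\end{equation}
These values reproduce the prescribed $z$, $\xi$ and $s$, and they give $\gamma=m^2(1-w^2)/M^2=g(z)$. Since $A=\lambda$, the first relation in eq.~\eqref{eq:N} is an equality with a positive right-hand side. Since $\gamma=g(z)$, the determinant of $N$ in the basis $(e_r,\eta)$ vanishes. Thus $N$ is positive semidefinite with a zero eigenvalue, and the lightest mass is exactly $m$.

On the line~\eqref{eq:line}, $u-u_0-b\chi=2t/\lambda$. The coefficient of $t^3$ in $U_X$ is therefore $-\nu\eta_\chi^2(w+hb/M)=-\nu\eta_\chi^2/w$. Comparing with eq.~\eqref{eq:poly},
\begin{equation}
P_{XXX}=\frac{6\nu\eta_\chi^2}w=\nu\,\frac{3\sqrt{2\lambda}\,\Gamma}{m^2}P_{XX}^{3/2}.
\end{equation}
As $\nu$ runs over $[-1,1]$, this covers the whole interval.

\section{Convergence of the operator expansion}
\label{app:conv}

We use Cauchy's method of majorants and a theorem of Banach~\cite{Banach}: for a symmetric multilinear form $B$ on a real Hilbert space, the supremum of $|B(y_1,\dots,y_n)|$ over unit vectors equals the supremum of $|B(y,\dots,y)|$. We apply it to $k^\perp$ with the norm $\|\cdot\|$, at $X=0$.

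Equations~\eqref{eq:eta} and \eqref{eq:id} give $\|f_1\|=\sqrt{2c_2}$. This is positive, because $f_1(\Phi_0)=2|T\Phi_0|^2\ne0$. Using $f_2(y,y)=2|Ty|^2$, eqs.~\eqref{eq:V4} and \eqref{eq:cubic}, and $\lambda\le\omega^2/c_2$, we also have
\begin{equation}
\|f_2\|\le\frac{2\omega}{m^2},\qquad \|U_3\|\le\frac{3\sqrt2\,\omega}{\sqrt{c_2}\,m^2},\qquad \|U_4\|\le\frac{6\omega^2}{c_2m^4}.
\label{eq:norms}
\end{equation}
For $\Phi=\Phi_0+y$ with $y\in k^\perp$, the stationarity condition is exactly
\begin{equation}
\cM(y,\cdot)=Xf_1+Xf_2(y,\cdot)-\tfrac12U_3(y,y,\cdot)-\tfrac16U_4(y,y,y,\cdot).
\end{equation}
It determines the coefficients of $y=\sum_{j\ge1}y_jX^j$ recursively. By induction and eq.~\eqref{eq:norms}, $\|y_j\|$ is at most the coefficient of $X^j$ in $\sqrt{2c_2}\,m^2v/\omega$. Here $v$ is the power series in $x=\omega X/m^2$ that has no constant term and solves
\begin{equation}
v=x+2xv+3v^2+2v^3.
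\label{eq:v}
\end{equation}
Iterate eq.~\eqref{eq:v} starting from $v=0$. Each iterate has non-negative coefficients and fixes one more coefficient of $v$. At $x=1/17$, every iterate is at most $1/8$, since
\begin{equation}
\frac1{17}\Big(1+\frac28\Big)+\frac3{8^2}+\frac2{8^3}<\frac18.
\end{equation}
The series therefore converges at $x=1/17$, with $v\le1/8$.

Since $P_X=1+f_1(y)+\frac12f_2(y,y)$, the coefficients of $P_X-1$ are bounded in absolute value by those of $(2c_2m^2/\omega)(v+v^2)$. At $X=X_*$, this gives
\begin{equation}
\sum_{j\ge2}j|c_j|X_*^{j-1}\le34\,c_2X_*\cdot\frac9{64}=\frac{153}{32}\,c_2X_*.
\end{equation}
Subtracting the term $2c_2X_*$ and using $j\ge3$ in the rest, we obtain $\sum_{j\ge3}|c_j|X_*^{j-2}\le\frac{89}{96}c_2$. This proves eq.~\eqref{eq:sum}.

To see that the constant cannot be much smaller, take
\begin{equation}
V=\frac\lambda4(u-u_0-b\chi)^2+W_0(\chi),\qquad W_0=\frac\lambda4\chi^2(\chi+d)^2,\qquad M^2:=\frac{\lambda d^2}2,
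\end{equation}
with $b,d>0$. This theory is stable and satisfies eq.~\eqref{eq:V4}. Normalize $X$ by the angle $\theta$, for which $x=X\sqrt{\lambda P_{XX}(0)/2}\,/m^2$. The stationary point obeys $W_0'(\chi)=bX$, and $P_{XX}=2/\lambda+b^2/W_0''(\chi)$. On the branch through $\chi=0$, $W_0''$ vanishes at
\begin{equation}
bX=-\frac{\lambda d^3}{12\sqrt3},
\end{equation}
so $P$ is singular there. The lightest mass tends to $M$ as $u_0\to\infty$, and then $P_{XX}(0)M^2/b^2\to1$ as $b\to\infty$. In this limit, the singularity lies at $|x|=1/(6\sqrt3)$, which proves the last statement of Result 3.

\end{document}
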